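# Uniqueness, symmetry and the optimal Thomas–Fermi rate for segregated Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldman and Merlet proved that the Thomas–Fermi energy of a trapped immiscible mixture with unequal self-interactions has a unique, radial and stable minimizer, and that Gross–Pitaevskii ground states approach it at rate $\varepsilon^{1/4}$. We prove uniqueness, exact radial symmetry and the stability inequality for the Gross–Pitaevskii energy itself, and we determine the exact rate. These results hold as soon as the self-interactions differ by a large multiple of $\varepsilon$. This order is optimal for all masses.

## 1. Introduction

Let $\mathcal H$ be the set of pairs $w=(u,v)$ of nonnegative functions in $H^1(\mathbb R^2)$ with $|x|w\in L^2$. Set
$$\mathcal E(w)=\int_{\mathbb R^2}\varepsilon^2|\nabla w|^2+|x|^2(u^2+v^2)+\tfrac12u^4+\tfrac g2v^4+Ku^2v^2,\qquad N(w)=\Big(\int u^2,\int v^2\Big).$$
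This is $\varepsilon F_\varepsilon$ in the notation of [GM]. Given $\alpha\in(0,\infty)^2$, a *ground state* is a minimizer of $\mathcal E$ under the constraint $N(w)=\alpha$. Put
$$\lambda_0=\sqrt{2(\alpha_1+\alpha_2)/\pi},\qquad h_0=\sqrt{2\alpha_2/\pi},\qquad r_0=\sqrt{\lambda_0-h_0}.$$

**Known results.** In the miscible case $K<\sqrt g$, the energy is convex in the densities. Aftalion, Noris and Sourdis [ANS] proved uniqueness and radial symmetry there. For $K>\sqrt g$, convexity fails.

For $K\ge\sqrt g>1$, Goldman and Merlet [GM, Theorem 1.1] proved that the Thomas–Fermi problem ($\varepsilon=0$) has the unique minimizer $w_0=(u_0,v_0)$, where
$$u_0^2=(\lambda_0-|x|^2)\mathbf 1_{|x|<r_0},\qquad v_0^2=g^{-1}(r_0^2+\sqrt g\,h_0-|x|^2)_+\mathbf 1_{|x|>r_0}.$$
They showed that the Thomas–Fermi energy excess controls the squared $L^1$ distance of the densities. They deduced that ground states satisfy $\|w_\varepsilon-w_0\|_2\le C\varepsilon^{1/4}$ [GM, Theorem 1.2]. To my knowledge, neither uniqueness nor symmetry of the ground states was known for $K>\sqrt g$ and small $\varepsilon>0$.

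Symmetry breaking was known when neither mass fraction is too small, for $g=1$ [AR, GR] and for $g=1+\xi\varepsilon$ with $\xi$ small [GM, Theorem 1.4]. For large $\xi$, the latter theorem gives symmetry for the sharp-interface limit only.

**New results.**

**Theorem 1.** *Fix $K>1$ and $\alpha\in(0,\infty)^2$. There are $\Lambda,c,C>0$, depending only on $K$ and $\alpha$, such that the following hold whenever $\varepsilon>0$ and $1+\Lambda\varepsilon\le g\le K^2$.*

*(i) The ground state $w_\varepsilon=(u_\varepsilon,v_\varepsilon)$ is unique, positive and radially symmetric.*

*(ii) Every $w=(u,v)\in\mathcal H$ with $N(w)=\alpha$ satisfies*
$$\mathcal E(w)-\mathcal E(w_\varepsilon)\ge c\,(g-1)\big(\|u^2-u_\varepsilon^2\|_1+\|v^2-v_\varepsilon^2\|_1\big)^2 .$$

*(iii) We have*
$$c\,\ell\le\|w_\varepsilon-w_0\|_2^2\le C\ell,\qquad\text{where }\ \ell=\varepsilon\,\big(K-\sqrt g+\varepsilon^{2/3}\big)^{-1/2}.$$

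Thus, for fixed $g>1$, the exact $L^2$ rate is $\varepsilon^{1/2}$ if $K>\sqrt g$ and $\varepsilon^{1/3}$ if $K=\sqrt g$.

The hypothesis $g-1\ge\Lambda\varepsilon$ is necessary up to the value of $\Lambda$. Let $\sigma_K>0$ be the surface tension of [GM]: the infimum of $\int_{\mathbb R}|w'|^2+\frac12(u^2+v^2-1)^2+(K-1)u^2v^2$ over profiles with $u(-\infty)=0$ and $u(+\infty)=1$.

**Theorem 2.** *Fix $K>1$ and any $\alpha\in(0,\infty)^2$. Let*
$$0\le\xi<\xi_*:=\sigma_K\,\frac{4\lambda_0-r_0^2}{r_0\,h_0^{3/2}}.$$
*If $\varepsilon$ is small enough and $1\le g\le1+\xi\varepsilon$, then no ground state is radially symmetric.*

I do not determine what happens for $(g-1)/\varepsilon$ between $\xi_*$ and $\Lambda$.

**Method.** We prescribe chemical potentials instead of masses. The classical max/min argument for minimizers (see e.g. [Mo]) shows that the unconstrained minimizers are ordered, hence radial. The main step, Proposition 8, shows that they cannot jump as the chemical potentials vary, so one of them has masses $\alpha$. That step subtracts Pohozaev identities, a device used for uniqueness of concentrating solutions, for instance in [GLWZ]. The instability behind Theorem 2 was predicted formally in [SC]. The proof of Theorem 1 uses only standard elliptic theory.

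## 2. Prescribed chemical potentials

### Notation

In Sections 2–5 we write
$$\gamma=\sqrt g,\qquad \delta=\gamma-1>0,\qquad \kappa=K-\gamma\ge0,$$
so that $\delta+\kappa=K-1$. Note that $\varepsilon^2/\ell^2=\kappa+\varepsilon^{2/3}$ and $c\varepsilon\le\ell\le\varepsilon^{2/3}$.

The small parameter is $\varepsilon/\delta$. It is always assumed small enough in terms of $K$, $\alpha$ and any previously fixed numbers $\eta,\theta$. This also makes $\varepsilon$ small. The symbol $o(1)$ refers to $\varepsilon/\delta\to0$, uniformly in $g$, in the parameter $\mu$ below, and in the choice of minimizer. Constants depend only on $K,\alpha$ unless stated otherwise.

We write $r=|x|$ and identify an interval of radii with the corresponding annulus. Integrals without a differential are taken with respect to $dx$.

Let $\mathcal M$ be the set of $\mu=(\lambda,\lambda+\delta h)$ with $|\lambda-\lambda_0|,|h-h_0|\le\frac14\min(h_0,r_0^2)$. Let $\mu^0$ correspond to $(\lambda_0,h_0)$. Define
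$$\mathcal G_\mu=\mathcal E-\mu\cdot N,\qquad p(\mu)=-\min_{\mathcal H}\mathcal G_\mu .$$
The minimum exists by the direct method. From now on, "minimizer" means a minimizer of $\mathcal G_\mu$ for some $\mu\in\mathcal M$. Put
$$a=\mu_1-r^2,\quad b=\mu_2-r^2,\quad m=\max(a,b/\gamma,0),\quad s=\sqrt{\lambda-h},\quad R=\sqrt{\mu_2}.$$
Since $\gamma a-b=\delta(s^2-r^2)$, we have $m=a$ for $r\le s$, $m=b_+/\gamma$ for $r\ge s$, and $m(s)=h$. Define $R_j$ by $b(R_j)=2^{-j}h$. Then $0<s<R_1<R_2<R_3<R$, with gaps bounded below.

Let $A(r)=(\sqrt m,0)$ and $B(r)=(0,\sqrt{m/\gamma})$. Let $w^\mu$ equal $A$ for $r<s$ and $B$ for $r>s$, so that $w^{\mu^0}=w_0$. For $w=(u,v)$ write
$$\rho=u^2+v^2,\quad n=u^2+\gamma v^2,\quad T=\varepsilon^2|\nabla w|^2,\quad I=\tfrac12n^2+\kappa u^2v^2,\quad S=au^2+bv^2,$$
$$P=I-S+\tfrac12m^2=\tfrac12(n-m)^2+\kappa u^2v^2+(m-a)u^2+(\gamma m-b)v^2,\qquad e=T+P. \tag{1}$$
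All four terms in the last expression for $P$ are nonnegative, and
$$\mathcal G_\mu(w)=\int e-p_0(\mu),\qquad p_0(\mu)=\tfrac12\int m^2=\tfrac\pi6(\lambda^3+\delta h^3).$$

We have
$$|w-A|^2\le C\big((\sqrt n-\sqrt m)^2+v^2\big),\qquad |w-B|^2\le C\big((\sqrt n-\sqrt m)^2+u^2\big). \tag{2}$$
For $r\le R_3$ we also have $m\ge c$ and $\min(u^2,v^2)\le C((n-m)^2+u^2v^2)$. Hence
$$P\ge c\,\delta|r-s|\,|w-w^\mu|^2+c\,\kappa\operatorname{dist}(w,\{A,B\})^2\qquad(r\le R_3). \tag{3}$$
Conversely, $P\le C|w-w^\mu|^2$ there when $w$ is bounded.

### Energy bound and ordering

Obtain $\hat w$ from $w^\mu$ by replacing $\sqrt m$ with $\min(\sqrt m,m/\sqrt\varepsilon)$. Its energy $\int e$ off the circle $r=s$ is at most $C\varepsilon^2|\log\varepsilon|$. On $[s,s+\ell]$, replace it by $\sqrt m(\cos\vartheta,\gamma^{-1/2}\sin\vartheta)$, with $\vartheta$ affine from $0$ to $\pi/2$. There $e\le C(\varepsilon^2/\ell^2+\kappa+\ell)\le C\varepsilon^2/\ell^2$. So every minimizer satisfies
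$$0\le p_0(\mu)-p(\mu)=\int e\le C\varepsilon^2/\ell\le C\varepsilon. \tag{4}$$

If one component vanished identically, (3) would give $\int e\ge c\delta$, contradicting (4). Hence minimizers are smooth positive solutions of
$$\varepsilon^2\Delta u=Q_1u,\qquad\varepsilon^2\Delta v=Q_2v,\qquad Q_1=n-a+\kappa v^2,\quad Q_2=\gamma n-b+\kappa u^2 .$$
Note that
$$Q_1-Q_2=\delta(h-n)+\kappa(v^2-u^2). \tag{5}$$

Write $w\preceq\tilde w$ if $u\le\tilde u$ and $v\ge\tilde v$. For minimizers $w\preceq\tilde w$ with parameters $\mu,\tilde\mu$, set
$$\varphi=\tilde u-u,\quad\psi=v-\tilde v,\quad D_1=\tilde u^2-u^2,\quad D_2=v^2-\tilde v^2,\quad D=D_1+D_2 .$$
These functions are nonnegative and satisfy
$$\begin{aligned}(-\varepsilon^2\Delta+\tilde Q_1)\varphi&=u\,(KD_2-D_1+\tilde\mu_1-\mu_1),\\(-\varepsilon^2\Delta+Q_2)\psi&=\tilde v\,(KD_1-gD_2+\mu_2-\tilde\mu_2).\end{aligned} \tag{6}$$
If $\mu=\tilde\mu$, the strong maximum principle shows that $\varphi,\psi$ are either both identically zero or both positive everywhere.

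For any $w,\tilde w\in\mathcal H$, let
$$w\vee\tilde w=(\max(u,\tilde u),\min(v,\tilde v)),\qquad w\wedge\tilde w=(\min(u,\tilde u),\max(v,\tilde v)).$$
Only the coupling term is affected by this rearrangement, and
$$\mathcal G_\mu(w\vee\tilde w)+\mathcal G_\mu(w\wedge\tilde w)=\mathcal G_\mu(w)+\mathcal G_\mu(\tilde w)-K\int\big((\tilde u^2-u^2)(\tilde v^2-v^2)\big)_+ . \tag{7}$$

**Lemma 3.** *Let $w,\tilde w$ be minimizers for $\mu,\tilde\mu$, with $\tilde\mu_1\ge\mu_1$ and $\tilde\mu_2\le\mu_2$. Then $w\preceq\tilde w$ or $\tilde w\preceq w$. Every minimizer is radial.*

*Proof.* By (7) and the signs of $\tilde\mu-\mu$,
$$\mathcal G_{\tilde\mu}(w\vee\tilde w)+\mathcal G_\mu(w\wedge\tilde w)\le\mathcal G_{\tilde\mu}(\tilde w)+\mathcal G_\mu(w).$$
So $w\vee\tilde w$ minimizes $\mathcal G_{\tilde\mu}$. Apply the alternative after (6) to $\tilde w\preceq w\vee\tilde w$. Equality gives $w\preceq\tilde w$, and strict inequality gives $\tilde w\preceq w$.

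In particular, a minimizer is comparable with each of its rotations. They have the same masses, so they coincide. ∎

**Lemma 4.** *Every minimizer satisfies*
$$n\le m+C\varepsilon^{2/3},\qquad |w|\le Ce^{-r},\qquad \varepsilon|u'|/u+\varepsilon|v'|/v\le C(1+r).$$
*Moreover, $T$ and $e$ are $C/\varepsilon$-Lipschitz on $[0,R]$.*

*Proof.* Where $n\ge m$, we have $\frac{\varepsilon^2}2\Delta n\ge u^2Q_1+\gamma v^2Q_2\ge(n-m)^2$. Fix $x_0$. Let $t=\varepsilon^{2/3}$, $M=3+\operatorname{Lip}(m)$ and
$$\bar n=m(x_0)+M\big(2t+|x-x_0|^2/t\big)\ge m+Mt .$$
Radial $H^1$ functions vanish at infinity, so $n-\bar n$ attains its maximum. If the maximum were positive, we would get $M^2t^2\le\frac{\varepsilon^2}2\Delta\bar n=2Mt^2$, which is false. This proves the first bound.

For $r\ge R+1$ we have $Q_i\ge1$, so $Ce^{-r}$ is a supersolution. The third bound follows from Harnack's inequality and gradient estimates on balls of radius $\varepsilon/(1+r)$. Finally, the radial equations give $\varepsilon^2|w'|/r+\varepsilon^2|w''|\le C$ on $[0,R]$. ∎

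### Identities

Multiplying the equations by $w$ and by $w'$ gives
$$\tfrac{\varepsilon^2}2\Delta\rho=T+2I-S,\qquad (T-I+S)'=-2T/r-2r\rho. \tag{8}$$
Since $\int(T+I-S)=-p$, the first identity yields
$$\int I=p,\qquad\int(S-T)=2p. \tag{9}$$
Let $\chi(r)$ be smooth and constant for large $r$. Integrating the second identity against $\chi r^2dr$ gives
$$\int\chi\,(r^2\rho+I-S)=\tfrac12\int r\chi'\,(T-I+S). \tag{10}$$
With $H=T-P$ and $\rho^\mu=|w^\mu|^2$, the second identity also reads
$$H'=-2T/r-2r(\rho-\rho^\mu). \tag{11}$$

By (1),
$$I=\tfrac12m^2+m(n-m)+O(e),\qquad S=m^2+m(n-m)+O(e). \tag{12}$$
So (8) gives $m(n-m)=\frac{\varepsilon^2}2\Delta\rho+O(e)$. Let $\zeta$ be radial, Lipschitz and supported in $r\le R_3$. Testing with $\zeta/m$, and using (4) and $\varepsilon|\rho'|\le C$, we obtain
$$\Big|\int\zeta\,(n-m)\Big|\le C\varepsilon\big(\|\zeta\|_\infty+\|\zeta'\|_1\big). \tag{13}$$
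By approximation, $\int_{r<t}(n-m)=O(\varepsilon)$ for all $t\le R_2$.

## 3. The shape of a minimizer

Let $w$ be a minimizer. It minimizes $\int e$ without any constraint.

**Lemma 5.** *For each small fixed $\eta>0$, we have $\int_{|r-s|\ge\eta}e\le C_\eta\varepsilon^2|\log\varepsilon|$. Moreover, $|w-w^\mu|=o(1)$ uniformly on $\{r\le R_3,\ |r-s|\ge\eta\}$.*

*Proof.* By (4), there are $s_-\in[s-\eta,s-\eta/2]$ and $s_+\in[s+\eta/2,s+\eta]$ with $e(s_\pm)\le C_\eta\varepsilon$. At these radii, (3) gives $|w-w^\mu|^2\le C_\eta\varepsilon/\delta=o(1)$. So $w^\mu$ is the nearer of $A,B$ to $w$ there. Since $\delta+\kappa=K-1$, (3) then improves the bound to $C_\eta\varepsilon$.

Keep $w$ on $[s_-,s_+]$, use $\hat w$ outside $[s_--\varepsilon,s_++\varepsilon]$, and interpolate affinely. The interpolation costs at most $C_\eta\varepsilon^2$. By minimality,
$$\int_{r\notin[s_-,s_+]}e\le C_\eta\varepsilon^2|\log\varepsilon| .$$
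Since $e$ is $C/\varepsilon$-Lipschitz, $e=o(1)$ on $[s_+,R_3]$.

On $[0,s_-]$ we have $|\rho-\rho^\mu|\le|n-m|+\delta v^2\le\sqrt{2e}+C_\eta e$. Hence $\int_0^{s_-}r|\rho-\rho^\mu|\,dr\le C_\eta\sqrt\varepsilon$. Integrate (11), using $H(0)=-P(0)$ and $|H(s_-)|\le C_\eta\varepsilon$. This gives
$$P(0)+2\int_0^{s_-}\frac Tr\,dr\le C_\eta\sqrt\varepsilon,$$
and therefore $|H|\le C_\eta\sqrt\varepsilon$ on $[0,s_-]$. By Cauchy–Schwarz,
$$\int_0^{s_-}T\,dr\le C_\eta\big(\sqrt\varepsilon\cdot\varepsilon^2|\log\varepsilon|\big)^{1/2}=o(\varepsilon).$$
Thus $T=o(1)$, and then $P=T-H=o(1)$, uniformly on $[0,s_-]$.

By (3), $\operatorname{dist}(w,\{A,B\})=o(1)$ on $[0,s_-]\cup[s_+,R_3]$. By continuity from $s_\pm$, the nearer point is $w^\mu$. ∎

The next lemma shows that there is a single transition, of width $O(\ell)$.

**Lemma 6.** *Fix a small $\theta>0$ and suppose $\kappa\ge\theta^{-6}\varepsilon^{2/3}$. There is an interval $J=[r_-,r_+]$ with $r_\pm=s+o(1)$ and length $|J|\le C\theta^{-2}\ell$ such that*
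$$|w-A|\le C\theta\ \text{ on }[0,r_-],\qquad|w-B|\le C\theta\ \text{ on }[r_+,R_3].$$
*Here $C$ is independent of $\theta$.*

*Proof.* The hypothesis gives
$$\kappa\le\varepsilon^2/\ell^2\le2\kappa,\qquad \ell\le\theta^6\kappa,\qquad \int e\le C\kappa\ell,\qquad \varepsilon^2|\log\varepsilon|=o(\kappa\ell).$$
On $[0,R_3]$ write $w=\sqrt m\,y$, with $y=z(\cos\vartheta,\gamma^{-1/2}\sin\vartheta)$. Put $U=\frac12(z^2-1)^2+\kappa y_1^2y_2^2$, so that $m^2U\le P\le m^2U+C|r-s|$.

Call a radius *good* if $U\le\theta^2\kappa$. At a good radius, $|z-1|\le C\theta\sqrt\kappa$, and $\vartheta$ is within $C\theta$ of $0$ (type A) or of $\pi/2$ (type B). By Lemma 5, for each fixed $\eta$, both $[s-2\eta,s-\eta]$ and $[s+\eta,s+2\eta]$ contain good radii. Good radii below $s-\eta$ have type A, and those above $s+\eta$ have type B.

Let $r_+$ be the first radius of type B, and $r_-$ the last radius of type A before it. Then $r_\pm=s+o(1)$. Since $U\ge\theta^2\kappa$ on $J$, we have $|J|\le C\theta^{-2}\ell$.

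Build a competitor by translating $y|_J$ to $[s,s+|J|]$. On the two adjacent intervals of length $\ell$, join $(z,\vartheta)$ affinely to $(1,0)$ on the left and to $(1,\pi/2)$ on the right. Multiply by $\sqrt m$, and use $\hat w$ elsewhere.

The translation changes $r$ and $m$ by factors $1+o(1)$. Since $\varepsilon|w'|\le C$, derivatives of $m$ contribute only $O(\varepsilon)$ to $T$. So the competitor has energy at most
$$(1+o(1))\int_Je+C\theta^2\kappa\ell+C(\ell+|J|)^2+C\varepsilon^2|\log\varepsilon|.$$
Minimality gives $\int_{r\notin J}e\le C\theta^2\kappa\ell$.

The function $f=\operatorname{dist}(w,\{A,B\})$ satisfies $f^2+\ell^2f'^2\le Ce/\kappa+C\ell^2$. The Sobolev inequality on intervals of length $\ell$ gives $f\le C\theta$ on $[s/2,R_3]\setminus J$. We conclude by continuity, using Lemma 5 on $[0,s/2]$. ∎

Fix a constant $\eta_0>0$ such that $[s-3\eta_0,s+3\eta_0]\subset[s/2,R_1]$ for all $\mu\in\mathcal M$. Call $J=[r_-,r_+]\subset[s-\eta_0,s+\eta_0]$ a *layer with constant $c_0>0$* if
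$$\begin{aligned}Q_2-Q_1\ge c_0\ \text{ and }\ u^2\ge a/2&\quad\text{on }[0,r_-],\\ Q_1-Q_2\ge c_0\ \text{ and }\ gv^2\ge b/2&\quad\text{on }[r_+,R_3].\end{aligned}$$
By (5), $Q_2-Q_1=\delta(m-h)+\kappa m$ at $w=A$, and $Q_1-Q_2=\delta(h-m)+\kappa m/\gamma$ at $w=B$. So we have two kinds of layers.

* **Wide layers.** By Lemma 5, $[s-\eta,s+\eta]$ is a layer with $c_0=c\eta$.
* **Thin layers.** If $\kappa\ge(K-1)/2$, Lemma 6 with a small fixed $\theta$ gives a layer with $c_0=c$, $|J|\le C\varepsilon$ and $r_\pm=s+o(1)$.

Given a layer, put $d=\operatorname{dist}(r,J)$ and $\omega=e^{-cd/\varepsilon}+e^{-c/\varepsilon}$. The constant $c$ in $\omega$ may decrease from line to line.

**Lemma 7.** *We have $Q_1-Q_2\ge\varepsilon$ for $r\ge R_3$. For any layer, with constants depending also on $c_0$,*
$$\frac uv\le C\omega\,\frac uv(r_+)\ \text{ on }[r_+,\infty),\qquad\frac vu\le C\omega\,\frac vu(r_-)\ \text{ on }[0,r_-].$$

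*Proof.* By Lemma 5, $u(R_3)<v(R_3)$. For $r>R_3$, replace $w$ by $(\min(u,v),\max(u,v))$. This changes $\mathcal G_\mu$ by
$$\delta\int_{r>R_3}(u^2-v^2)_+\Big(\frac{\gamma+1}2\rho-h\Big).$$
In this region $\rho\le n\le h/(8\gamma)+o(1)$ by Lemma 4, so the last factor is negative. Minimality forces $u\le v$ there. Then (5) gives $Q_1-Q_2\ge\delta h/2\ge\varepsilon$.

Let $L=-\varepsilon^2\Delta+Q_1$. The operator $-\varepsilon^2\Delta+Q_2$ is nonnegative, because it annihilates $v>0$. Also $Q_1>Q_2$ on $r>r_+$. So $L$ satisfies the comparison principle for finite-energy functions on subdomains of $\{r>r_+\}$. Moreover,
$$L(fv)=v\big(-\varepsilon^2\Delta f-2\varepsilon^2(v'/v)f'+(Q_1-Q_2)f\big).$$
Taking $f$ constant shows that $q=u/v$ is nonincreasing on $[r_+,\infty)$.

On $[r_+,R_3]$ take
$$f=e^{-c(r-r_+)/\varepsilon}+e^{-c(R_3-r)/\varepsilon}. \tag{14}$$
For small $c$, Lemma 4 gives $L(fv)\ge0$, so $q\le q(r_+)f$. Using this up to $R_1$, and monotonicity beyond $R_1$, proves the first estimate.

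For the second, exchange the components. The ratio $v/u$ is nondecreasing on $[0,r_-]$. Use the analogous barrier on $[s/4,r_-]$, and monotonicity below $s/2$. ∎

## 4. Lipschitz dependence on the chemical potentials

**Proposition 8.** *Let $w\preceq\tilde w$ be minimizers for $\mu,\tilde\mu\in\mathcal M$, and suppose $\tau=|\mu-\tilde\mu|\le\varepsilon^2$. Then*
$$\|D\|_1\le C\tau/\delta .$$

*Proof.* The radii $s,R_j,R$ for the two parameters differ by $O(\tau/\delta)=o(\varepsilon)$. We use those of $\mu$, except that $R_3$ denotes the smaller of its two values.

Write $[F]=\tilde F-F$. Let $F\in\{T,I,S,\rho\}$, and let $\zeta$ be radial, Lipschitz and constant for $r\ge R$. Then
$$\Big|\int\zeta[F]\Big|\le C\int\big((1+r^2)|\zeta|+\varepsilon|\zeta'|\big)D+C\tau\|\zeta\|_\infty. \tag{15}$$
This is immediate except for $F=T$. In that case it follows from Lemma 4, the identity
$$\int\zeta\,\varepsilon^2\nabla(\tilde u+u)\cdot\nabla\varphi=-\int\varphi\,\big(\zeta(\tilde Q_1\tilde u+Q_1u)+\varepsilon^2\zeta'(\tilde u+u)'\big),$$
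and its analogue for $v$.

Let $J=[r_-,r_+]$ be a layer for both minimizers, to be chosen in Step 6. Put
$$X=\tau+\|D\|_1/\varepsilon,\qquad Y=\tau+\varepsilon\|D\|_1 .$$
In Steps 1–4, where constants may depend on $c_0$, we prove that $D$ concentrates on $J$:
$$\int(d+d^2)D\le CY. \tag{16}$$

**Step 1: a pointwise bound.** Fix $x_0$, and consider the ball around it of radius $\varrho=\varepsilon/(1+|x_0|)$. By Lemma 4, $\sigma=\tilde u(x_0)\varphi+v(x_0)\psi$ is comparable to $D$ on this ball. Since $\tilde Q_1,Q_2\ge-C$, (6) gives $-\varepsilon^2\Delta\sigma\le C(\sigma+\tau)$. The local maximum principle yields
$$D(x_0)\le C\varrho^{-2}\int_{B_\varrho(x_0)}D+C\tau .$$
For $|x_0|\ge s/2$, radial symmetry bounds the integral by $C\varrho\|D\|_1/|x_0|$. Thus $D\le CX$ for $r\ge s/2$, and $D\le CX/\varepsilon$ everywhere.

**Step 2: the minority components.** Let $L=-\varepsilon^2\Delta+\tilde Q_1$ and $q_0=(\tilde u/\tilde v)(r_+)\le C$. On $r\ge r_+$ we have $\omega\le C(\tilde Q_1-\tilde Q_2)$. By (6), Step 1 and Lemma 7,
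$$L\varphi\le CX\tilde u\le CXq_0\,\omega\tilde v\le CXq_0\,L\tilde v .$$
Comparison gives $\varphi\le C(\varphi(r_+)+Xq_0)\tilde v$. Also $q_0\varphi(r_+)\le CD_1(r_+)\le CX$. Therefore
$$D_1\le2\tilde u\varphi\le CX\omega\,\tilde v^2\qquad\text{on }[r_+,\infty). \tag{17}$$
The same argument with $(\psi,v,u,Q_2)$ in place of $(\varphi,\tilde u,\tilde v,\tilde Q_1)$ gives $D_2\le CX\omega$ on $[0,r_-]$. The extra factor $1/\varepsilon$ from Step 1 is harmless, because $\omega\le C\varepsilon$ on $r\le s/2$.

**Step 3: the majority components.** On $[0,r_-]$,
$$\tilde Q_1+u(u+\tilde u)\ge\tilde u^2-\tilde a+2u^2\ge c .$$
So (6) and Step 2 give $(-\varepsilon^2\Delta+c)\varphi\le C(\tau+X\omega)$ there, and $\varphi(r_-)\le CX$. Similarly, $(-\varepsilon^2\Delta+c)\psi\le C(\tau+X\omega)$ on $[r_+,R_3]$, and $\psi\le CX$ at both endpoints.

Compare with $C\tau+CX(f+e^{-c/\varepsilon})$, where $c$ is small, $f=e^{-c(r_-^2-r^2)/\varepsilon}$ in the first case, and $f$ is given by (14) in the second. Together with Step 2, this gives $D\le C(\tau+X\omega)$ on $[0,R_2]\setminus J$. Using (17) and $\varepsilon^2X\le Y$, we obtain
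$$\int_{r\le R_2}d\,D+\int_{r\ge R_1}r^2D_1\le CY. \tag{18}$$

**Step 4: the outer edge.** Subtract the identities (10) for the two minimizers, with a cutoff $\chi\ge0$ equal to $0$ for $r\le R_1$ and to $1$ for $r\ge R_2$. The right side is $O(Y)$ by (15) and (18).

Since $\tilde v\le v$, we have $[I]\le CD_1$. So on $r\ge R_1$,
$$[r^2\rho+I-S]\le-(r^2-b)D_2+Cr^2D_1+\tau\tilde\rho .$$
Also $r^2-b\ge cr^2$ there. Thus $\int_{r\ge R_2}r^2D_2\le CY$, which completes the proof of (16).

**Step 5: the main inequality.** Let $\mathcal Z$ be the set of radial $1$-Lipschitz functions that vanish at $r_-$ and are constant for $r\ge R$. Put
$$Z=\tau+\int_{r>R}r^2D+\sup\Big\{\Big|\int\zeta[F]\Big|:\ \zeta\in\mathcal Z,\ F\in\{T,I,S,\rho\}\Big\}.$$
We claim that
$$\delta\|D\|_1\le CZ,\qquad\text{with $C$ independent of }c_0. \tag{19}$$

Minimality gives
$$N(w)\cdot(\tilde\mu-\mu)\le p(\tilde\mu)-p(\mu)\le N(\tilde w)\cdot(\tilde\mu-\mu). \tag{20}$$
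So by (9), $\int[I]=O(\tau)$ and $\int[S]-\int[T]=O(\tau)$.

Use (10) with $\chi$ supported in $(0,R)$, bounded in $C^2$, and equal to $r-r_-$ near $r_-$. The functions $\chi$, $r^2\chi$ and $r\chi'-r_-$ are bounded multiples of elements of $\mathcal Z$. Hence $\int[T-I+S]=O(Z)$, and therefore $\int[S]=O(Z)$.

Next, (10) with $\chi=1$ gives $\int r^2[\rho]=O(Z)$. Since $\int(r^2-r_-^2)[\rho]=O(Z)$ by the definition of $Z$, we get
$$\int D_1-\int D_2=\int[\rho]=O(Z).$$
Finally, $S=(\lambda-r^2)\rho+\delta hv^2$. Taking differences and integrating gives $\delta h\int D_2=O(Z)$. This proves (19).

**Step 6: absorption.** For $\zeta\in\mathcal Z$ we have $(1+r^2)|\zeta|\le C(|J|+d+d^2)$. So (15) and (16) give
$$Z\le C|J|\,\|D\|_1+C(c_0)\,Y, \tag{21}$$
where the first constant is independent of $c_0$.

*Case $\delta\ge(K-1)/2$.* Let $J$ be the convex hull of the wide layers of $w$ and $\tilde w$, so that $|J|\le3\eta$. Fix $\eta$ small enough to absorb the first term of (21) into (19). We obtain
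$$\delta\|D\|_1\le CY. \tag{22}$$

*Case $\kappa\ge(K-1)/2$.* The two minimizers have thin layers, each of length at most $C_1\varepsilon$. Let $J$ be their convex hull, so that $|J|=o(1)$. If $|J|\le4C_1\varepsilon$, then (19) and (21) again give (22).

Otherwise, the gap between the two thin layers has length at least $|J|/2$. On this gap one minimizer is close to $A$ and the other is close to $B$. Hence $|J|\le C\|D\|_1$.

Split $\zeta\in\mathcal Z$ as $\zeta_1+\zeta_2$, where $\zeta_1=\zeta\,(1-d/|J|)_+$. Then $|\zeta_2|\le\min(2d,C)$ and $|\zeta_2'|\le C$. So $\int\zeta_2[F]=O(Y)$ by (15) and (16).

The function $\zeta_1$ is supported in an interval of length $3|J|$, and $\|\zeta_1\|_\infty+\|\zeta_1'\|_1\le C|J|$. Apply (4), (12) and (13) to each minimizer separately. Using also $\rho=m+(n-m)-\delta v^2$ and $|[m]|\le\tau$, we obtain
$$\Big|\int\zeta_1[F]\Big|\le C|J|\,(\varepsilon+\tau+\delta|J|)\le CY+o(1)\,\delta\|D\|_1 .$$
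With (19), this gives (22) once more.

In every case, $\delta\|D\|_1\le C\tau+C\varepsilon\|D\|_1$. The proposition follows because $\varepsilon/\delta$ is small. ∎

## 5. Proof of Theorem 1

The hypothesis gives $\varepsilon/\delta\le(K+1)/\Lambda$, so the preceding results apply when $\Lambda$ is large.

By Lemma 3 and Proposition 8 with $\tau=0$, each $\mathcal G_\mu$ with $\mu\in\mathcal M$ has exactly one minimizer. Changing one coordinate of $\mu$ at a time, the same results show that its masses are $C/\delta$-Lipschitz in the interior of $\mathcal M$. By (20), $p$ is differentiable there, and $\nabla p$ is the vector of masses.

Let $\mu$ minimize the continuous function $p(\mu)-\mu\cdot\alpha$ over $\mathcal M$. We have
$$p_0(\mu)-\mu\cdot\alpha=\tfrac\pi6(\lambda^3-3\lambda_0^2\lambda)+\tfrac{\pi\delta}6(h^3-3h_0^2h).$$
So (4) implies $|\lambda-\lambda_0|^2+\delta|h-h_0|^2\le C\varepsilon$. Thus $(\lambda,h)=(\lambda_0,h_0)+o(1)$, and $\mathcal M$ contains a disc of radius $c\delta$ around $\mu$. In particular, $\nabla p(\mu)=\alpha$.

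The minimizer $w_\varepsilon$ of $\mathcal G_\mu$ therefore has masses $\alpha$. It is a positive radial ground state.

### Stability and uniqueness

For $|\nu|\le c\delta$ we have $p(\mu+\nu)\le p(\mu)+\nu\cdot\alpha+C|\nu|^2/\delta$.

Let $N(w)=\alpha$ and $w^+=w\vee w_\varepsilon$. By (7) and the minimality of $w_\varepsilon$, we have $\mathcal G_\mu(w^+)\le\mathcal G_\mu(w)$. Since also $\mathcal G_{\mu+\nu}(w^+)\ge-p(\mu+\nu)$,
$$\mathcal E(w)-\mathcal E(w_\varepsilon)\ge\mathcal G_\mu(w^+)+p(\mu)\ge\nu\cdot\big(N(w^+)-\alpha\big)-C|\nu|^2/\delta .$$
Because $w$ and $w_\varepsilon$ have equal masses,
$$N(w^+)-\alpha=\tfrac12\big(\|u^2-u_\varepsilon^2\|_1,\ -\|v^2-v_\varepsilon^2\|_1\big).$$
This vector has norm at most $|\alpha|$. Choosing $\nu=c'\delta\,(N(w^+)-\alpha)$ with $c'$ small proves (ii), and hence (i).

### The rate

From now on $w=w_\varepsilon$, and $m^0$ denotes the function $m$ for $\mu^0$.

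*The chemical potentials.* Choose $t\in[s/4,s/2]$ with $e(t)\le C\varepsilon$. Integrating (11) over $(t,\infty)$ gives $\int_{r>t}(\rho-\rho^\mu)=O(\varepsilon)$. On $r<t$ we have $\rho-\rho^\mu=n-m-\delta v^2$, whose integral is $O(\varepsilon)$ by (13) and (4). Since $\int\rho^\mu=\pi\lambda^2/2$, it follows that $\lambda=\lambda_0+O(\varepsilon)$.

By (9), and (10) with $\chi=1$,
$$\mu\cdot\alpha=\int(S+r^2\rho)=3p+2\int T=3p_0+O(\varepsilon).$$
This says that $\lambda(\lambda_0^2-\lambda^2)+\delta h(h_0^2-h^2)=O(\varepsilon)$. Hence $|\mu-\mu^0|\le C\varepsilon$ and $|m-m^0|\le C\varepsilon$.

*The interface.* We claim that there is $r_*=s+o(1)$ with
$$\int_{r<r_*}v^2+\int_{r>r_*}u^2\le C\ell. \tag{23}$$
Fix $\theta$ so small that the conclusion of Lemma 6 implies $u\ge c$ on $[0,r_-]$ and $v\ge c$ on $[r_+,R_3]$.

* If $\kappa<\theta^{-6}\varepsilon^{2/3}$, then $\delta\ge c$ and $\int e\le C\ell^2$. Take $r_*=s$. By (1), the left side of (23) is at most $C\ell+C\ell^{-1}\int e\le C\ell$.
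* Otherwise take $r_*=r_-$ from Lemma 6. The contribution of $J$ is $O(\ell)$. That of $[0,R_3]\setminus J$ is at most $C\int u^2v^2\le C\kappa^{-1}\int e\le C\ell$. That of $r\ge R_3$ is exponentially small, by Lemma 7 applied to a wide layer.

By (23) and (13),
$$\int_{r<r_0}m^0=\alpha_1=\int_{r<r_*}n+O(\ell)=\int_{r<r_*}m^0+O(\ell).$$
Therefore $|r_*-r_0|\le C\ell$, and (23) also holds with $r_0$ in place of $r_*$.

*The upper bound.* We have $\int(\sqrt n-\sqrt m)^2\le C\varepsilon$, by considering three regions.

* On $r\le R_3$, the integrand is at most $Ce$.
* On $|r-R|\le\sqrt\varepsilon$, it is at most $C\sqrt\varepsilon$, by Lemma 4.
* On the rest of $r\ge R_3$, it is at most $C\varepsilon^{-1/2}e$ by (1), and Lemma 5 applies.

Also $\int(\sqrt m-\sqrt{m^0})^2\le\int|m-m^0|\le C\varepsilon$. Now (2) for $\mu^0$, together with (23) at $r_0$, gives $\|w-w_0\|_2^2\le C\ell$.

*The lower bound.* By (4), $\int|\nabla u|^2\le C/\ell$. So for small $c$, the function $u$ oscillates by at most $\sqrt{h_0}/4$ on $[r_0-c\ell,r_0+c\ell]$. But $u_0$ jumps from $\sqrt{h_0}$ to $0$ at $r_0$. Hence $|u-u_0|\ge\sqrt{h_0}/4$ on one half of this interval, and $\|u-u_0\|_2^2\ge c\ell$. This proves (iii). ∎

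## 6. Proof of Theorem 2

Let $\bar\rho=(\lambda_0-r^2)_+$ and $\mathcal D=\{\bar\rho>0\}$. We use the convergence of minimizers given by the $\Gamma$-convergence results [GR, Theorem 1.1] and [GM, Theorem 3.2]:

> Suppose $\varepsilon_k\to0$ and $(g_k-1)/\varepsilon_k\to\xi'\in[0,\infty)$. Then a subsequence of ground states converges in $L^1_{\rm loc}(\mathcal D)$ to $\sqrt{\bar\rho}\,(\mathbf 1_\Omega,\mathbf 1_{\mathcal D\setminus\Omega})$, where $\Omega$ minimizes
> $$\sigma_K\int_{\mathcal D\cap\partial^*\Omega}\bar\rho^{3/2}\,d\mathcal H^1+\frac{\xi'}2\int_{\mathcal D\setminus\Omega}\bar\rho^2$$
> among sets of locally finite perimeter in $\mathcal D$ with $\int_\Omega\bar\rho=\alpha_1$.

Allowing $(g_k-1)/\varepsilon_k$ to vary only adds $o(1)\int v^4$ to $\mathcal E/\varepsilon_k$. It therefore suffices to show that a radial minimizer $\Omega$ can exist only if $\xi'\ge\xi_*$.

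If $\Omega$ is radial, then $\mathbf 1_\Omega$ has a nonempty, locally finite set of jump radii in $(0,\sqrt{\lambda_0})$. Let $t$ be one of them, and put $M(r)=\int_0^r\bar\rho(z)z\,dz$. Deform the circle of radius $t$ into the polar curve $r(\vartheta)$ defined by
$$M(r(\vartheta))=M(t)+y\cos\vartheta .$$
For small $y$, this preserves the constraint exactly. Up to a constant, the energy is
$$\int_0^{2\pi}\Big(\sigma_K\,\bar\rho(r)^{3/2}\sqrt{r^2+\dot r^2}\ \mp\ \frac{\xi'}2\int_0^r\bar\rho(z)^2z\,dz\Big)d\vartheta,$$
with the upper sign if $\Omega$ lies on the inner side of the circle.

Since $d/dM=(r\bar\rho)^{-1}d/dr$, the second derivative at $y=0$ is
$$\frac\pi{t\bar\rho}\left(\sigma_K\frac d{dt}\Big(\frac{\bar\rho^{1/2}}t-\frac{3t}{\bar\rho^{1/2}}\Big)+\sigma_K\frac{\bar\rho^{1/2}}{t^2}\pm\xi't\right)=\frac\pi{t\bar\rho}\left(\pm\xi't-\sigma_K\frac{4\lambda_0-t^2}{\bar\rho^{3/2}}\right),$$
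where $\bar\rho=\bar\rho(t)$. By minimality this is nonnegative, which excludes the lower sign.

Consecutive jumps have opposite orientations, so there is exactly one jump and $\Omega$ is the disc of radius $t$. The constraint gives $t=r_0$, and hence $\bar\rho(t)=h_0$. Nonnegativity of the second derivative is then exactly $\xi'\ge\xi_*$. ∎
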